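\documentclass[10pt,notitlepage]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\IC}{\mathbf C}
\newcommand{\IP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\HH}{\mathrm H}
\newcommand{\ox}{\otimes}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{subsct}[theorem]{}

\begin{document}
\title{Poisson structures on smooth hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex projective hypersurface of dimension at least 3 and degree at least 3. We determine all the Poisson structures on $X$. In degree 4 or more, there is only the zero structure. In degree 3, each one is a sum of Jacobian brackets in disjoint triples of variables. We deduce Bondal's conjecture for $X$. We also determine which smooth hypersurfaces of dimension at least 3 carry a generically symplectic Poisson structure. They are the projective spaces and quadrics of even dimension, and the cubic fourfolds $f(x_1,x_2,x_3)+g(x_4,x_5,x_6)=0$. The latter are log symplectic Fano manifolds with Picard number 1 and finite automorphism group.
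\end{abstract}

\maketitle

\section{Introduction}

In \cite{Bo}, Bondal began the study of Poisson structures on Fano manifolds. For Picard number 1, they have been classified in dimension 3: on $\IP^3$ by Cerveau and Lins Neto \cite{CL}, and on the other threefolds by Loray, Pereira, and Touzet \cite{LPT}. Both classifications treat a Poisson structure as a foliation of codimension 1. In higher dimension, that method is unavailable, and the classification problem is open; see Pym's survey \cite{P2}.

It is not even known which Fano manifolds of Picard number 1 carry a Poisson structure $\pi$ that is {\it generically symplectic}, that is, nondegenerate on a dense open set. If the dimension is $2r$, then such a $\pi$ degenerates along the anticanonical divisor $\pi^r=0$; when this divisor is reduced, $\pi$ is called {\it log symplectic}. Lima and Pereira \cite{LP} proved that, if $r\ge2$ and the divisor has simple normal crossings, then the manifold is $\IP^{2r}$. Pym \cite{P1} studied the case of elliptic singularities. Other examples come from Poisson--Lie theory, for instance on certain Grassmannians \cite{GSV}. All these manifolds are homogeneous.

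Here we solve the first problem for smooth hypersurfaces of degree at least 3, and the second for all smooth hypersurfaces. The dimension $n\ge3$ is arbitrary, and nothing is assumed about the degeneracy loci.

Let $X\subset\IP^{n+1}$ be smooth, with equation $F=0$ of degree at least 3, and let $\pi$ be a nonzero Poisson structure on $X$. Our main result, Thm.~4.1, asserts that $F$ is a cubic, and that suitable coordinates can be grouped into triples $\mathbf x_1,\dots,\mathbf x_m$ and a remainder $\mathbf y$ so that
$$F=f_1(\mathbf x_1,\mathbf y)+\cdots+f_m(\mathbf x_m,\mathbf y),$$
and so that $\pi$ is the sum of the Jacobian brackets of the $f_s$ in the variables $\mathbf x_s$. The generic rank of $\pi$ is $2m$. If $n=3$, then $m=1$, and we recover the case of cubic threefolds in \cite{LPT}.

Thm.~4.5 answers the second question. Besides the projective spaces and quadrics of even dimension, exactly one family of hypersurfaces admits generically symplectic structures: the cubic fourfolds $f(\mathbf x_1)+g(\mathbf x_2)=0$, among them the Fermat cubic. These structures are log symplectic. We know of no earlier example of a log symplectic Fano manifold with Picard number 1 and finite automorphism group.

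Bondal \cite{Bo} conjectured that, on a Fano $n$-fold, the locus $D_{2k}$ where a Poisson structure has rank at most $2k$ has dimension at least $2k+1$ whenever $2k<n$. The conjecture was proved for $n\le3$ by Polishchuk \cite{Po}, for $n=4$ by Gualtieri and Pym \cite{GP}, and for $n=5$ by Druel, Pereira, Pym, and Touzet \cite{DPPT}. Cor.~4.3 proves it for the smooth hypersurfaces of degree at least 3, for all $n$ and $k$. We do not settle the conjecture, or the two problems above, for arbitrary Fano manifolds. In particular, we do not classify the Poisson structures on projective spaces and quadrics.

The proof of Thm.~4.1 has two steps. In Sec.~2, we identify the bivector fields on a cubic with the constant trivectors $\xi$ on the underlying vector space, and we turn the Jacobi identity into an equation between $\xi$ and the Hessian of $F$. The tool is the Koszul complex of the partial derivatives, used much as Pichereau \cite{Pi} used it in three variables. In Sec.~3, we solve the equation. It makes $\xi$ the Cartan trivector of a Lie algebra. Unless this algebra is a product of copies of $\mathfrak{sl}_2$, a highest weight vector gives a singular point of $X$.

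We work over $\IC$ throughout.

\section{Bivector fields}

\begin{subsct}
\emph{Setup.} Let $V$ be a vector space of dimension $N\ge5$, with basis $e_1,\dots,e_N$ and coordinates $x_1,\dots,x_N$. Set $R:=\IC[x_1,\dots,x_N]$. Let $F\in R$ be a form of degree $d\ge3$ that defines a smooth hypersurface $X$, of dimension $n:=N-2$. Set $A:=R/(F)$, and let $C\subset V$ be the cone over $X$ with its vertex removed. Denote the partial derivatives of $F$ by $F_a$, $F_{ab}$, and so on.

By a \emph{$p$-vector of degree $j$}, we mean an element of $R\ox\bw^pV$ whose coefficients are forms of degree $j$; we view it as a polyvector field on $V$. Let $\iota_a$ denote contraction with $dx_a$, and $\partial_a$ differentiation of the coefficients with respect to $x_a$. Set
$$\textstyle E:=\sum x_ae_a\quad\text{and}\quad\delta:=\sum F_a\iota_a.$$
Then $\delta$ is an $R$-linear antiderivation, $\delta^2=0$, and Euler's formula gives
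$$\delta(E\wedge P)=d\cdot F\cdot P-E\wedge\delta P.\eqno(2.1.1)$$

We use three standard facts about Koszul complexes.
\par\smallskip
(2.1.2)\enspace The complex $(R\ox\bw^\bullet V,\,\delta)$ is exact at $R\ox\bw^pV$ for $p\ge1$.\par
(2.1.3)\enspace The complex $(R\ox\bw^\bullet V,\,E\wedge{})$ is exact at $R\ox\bw^pV$ for $p\le4$.\par
(2.1.4)\enspace The complex $(A\ox\bw^\bullet V,\,E\wedge{})$ is exact at $A\ox\bw^pV$ for $p\le3$.
\par\smallskip\noindent
The first holds because $X$ is smooth, so that the $F_a$ form a regular sequence. The others hold because $R$ has depth $N\ge5$, and $A$ has depth $N-1\ge4$, at the origin. Since $\delta$ raises degrees by $d-1$, the first has this consequence.
\par\smallskip
(2.1.5)\enspace If $p\ge1$, then $\delta$ is injective on $p$-vectors of degree 0 or 1.
\par\smallskip

Let $P$ be a $p$-vector of degree $p$ with $\delta P=0$. Then $P$ is tangent to $C$ and invariant under scaling. So it induces a section of $\bw^pT_X$. As $E$ spans the tangent spaces to the fibers of $C\to X$, this section vanishes if and only if $E\wedge P\equiv0\pmod F$.
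\end{subsct}

\begin{lemma}
Assume $d=3$. Let $P$ be a $p$-vector of degree $0$ or $1$, with $p\ge1$. If $E\wedge\delta P\equiv0\pmod F$, then $E\wedge P=0$.
\end{lemma}

\begin{proof}
Set $Q:=E\wedge P$. By (2.1.1), we have $\delta Q=FP'$ for some $p$-vector $P'$ of the same degree as $P$. Applying $\delta$, we get $\delta P'=0$. So $P'=0$ by (2.1.5), and thus $\delta Q=0$. Also $E\wedge Q=0$. Hence (2.1.1), applied to $Q$, gives $3FQ=0$.
\end{proof}

\begin{proposition}
If $d\ge4$, then $\HH^0(\bw^2T_X)=0$. If $d=3$, then there is an isomorphism
$$\bw^3V\to\HH^0(\bw^2T_X),\qquad\xi\mapsto\pi_\xi,$$
where $\pi_\xi$ is the bivector field induced by $\delta\xi$.
\end{proposition}

\begin{proof}
Let $\pi\in\HH^0(\bw^2T_X)$. Locally on $X$, lift $\pi$ to a scaling-invariant bivector field $\widetilde\pi$ on $C$. The product $E\wedge\widetilde\pi$ does not depend on the lift. So these products patch to a section $P$ of $\cO_C\ox\bw^3V$. As $A$ is normal, $P$ lies in $A\ox\bw^3V$. It has degree 3, and satisfies $E\wedge P=0$ and $\delta P=0$.

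By (2.1.4), there is a 2-vector $\Pi$ of degree 2 with $P\equiv E\wedge\Pi\pmod F$. Then $E\wedge\delta\Pi\equiv0\pmod F$ by (2.1.1). So (2.1.4) again yields
$$\delta\Pi=hE+Fw,$$
where $h\in R$ and $w$ is a 1-vector of degree 1. Apply $\delta$, and divide by $F$; the result is $d\cdot h+\delta w=0$. Hence $\delta(E\wedge w)=d\cdot\delta\Pi$ by (2.1.1).

Replace $\Pi$ by $\Pi-(E\wedge w)/d$. Then $E\wedge\Pi$ is unchanged, and now $\delta\Pi=0$. So $\Pi$ induces $\pi$. By (2.1.2), we have $\Pi=\delta\xi$ for a 3-vector $\xi$ of degree $3-d$. Thus $\pi=0$ if $d\ge4$, and $\pi=\pi_\xi$ with $\xi\in\bw^3V$ if $d=3$.

Finally, suppose $d=3$ and $\pi_\xi=0$. Then $E\wedge\xi=0$ by Lemma 2.2. Since $\xi$ has degree 0, it vanishes by (2.1.3).
\end{proof}

\begin{proposition}
Assume $d=3$. Let $\xi\in\bw^3V$, and set $\xi^a:=\iota_a\xi$. Then $\pi_\xi$ is a Poisson structure if and only if
$$\textstyle\sum_{a,b}F_{ab}\,\xi^a\wedge\xi^b=0.\eqno(2.4.1)$$
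\end{proposition}

\begin{proof}
Denote the sum by $K$; it is a 4-vector of degree 1. Set $\Pi:=\delta\xi=\sum F_a\xi^a$. Up to a nonzero constant, the Schouten bracket $[\Pi,\Pi]$ is equal to
$$\textstyle J:=\sum_b\iota_b\Pi\wedge\partial_b\Pi.$$
Now, $\iota_b\Pi=-\delta\xi^b$ and $\partial_b\Pi=\sum_aF_{ab}\xi^a$. Since $F_{ab}=F_{ba}$, it follows that
$$\textstyle J=-\sum_{a,b}F_{ab}\,\delta\xi^b\wedge\xi^a=-\frac12\,\delta K.$$
On $X$, the field $[\Pi,\Pi]$ induces $[\pi_\xi,\pi_\xi]$. So $\pi_\xi$ is Poisson if and only if $E\wedge\delta K\equiv0\pmod F$. In particular, (2.4.1) is sufficient.

Conversely, assume $\pi_\xi$ is Poisson. Then $E\wedge K=0$ by Lemma 2.2. So $K=E\wedge\eta$ for some $\eta\in\bw^3V$ by (2.1.3). Consider the operator $\dv:=\sum_c\partial_c\iota_c$. On the one hand,
$$\textstyle\dv K=2\sum_{a,b,c}F_{abc}\,(\iota_c\iota_a\xi)\wedge\xi^b=0,$$
because $F_{abc}$ is symmetric in $a$ and $c$, whereas $\iota_c\iota_a$ is skew. On the other hand,
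$$\textstyle\dv(E\wedge\eta)=\sum_c\partial_c(x_c\eta-E\wedge\iota_c\eta)=(N-3)\eta.$$
Hence $\eta=0$, and so $K=0$.
\end{proof}

\section{Trivectors}

\begin{subsct}
\emph{Compatible forms.} Let $V$ be a finite-dimensional vector space, and $\xi\in\bw^3V$. View $\xi$ as an alternating form on $V^*$. Given $\lambda,\mu\in V^*$, let $\xi(\lambda,\mu)\in V$ be the vector on which each $\nu\in V^*$ takes the value $\xi(\lambda,\mu,\nu)$.

Let $g=(g_{ab})$ be a symmetric bilinear form on $V$. Call $g$ \emph{compatible} with $\xi$ if $\sum g_{ab}\,\xi^a\wedge\xi^b=0$. Evaluating this sum on four covectors, we see that $g$ is compatible if and only if, for all $\lambda,\mu,\nu,\rho\in V^*$,
$$g\bigl(\xi(\lambda,\mu),\xi(\nu,\rho)\bigr)-g\bigl(\xi(\lambda,\nu),\xi(\mu,\rho)\bigr)+g\bigl(\xi(\lambda,\rho),\xi(\mu,\nu)\bigr)=0.\eqno(3.1.1)$$

It is classical that a trivector, together with one nondegenerate compatible form, amounts to a Lie algebra with an invariant metric. The next result shows that many compatible forms leave very few possibilities.
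\end{subsct}

\begin{proposition}
Let $\cK$ be a vector space of symmetric bilinear forms on $V$. Assume no nonzero $v\in V$ satisfies $g(v,v)=0$ for all $g\in\cK$. Let $\xi\in\bw^3V$. Then the following conditions are equivalent:
\par\smallskip
{\rm(1)}\enspace Every $g\in\cK$ is compatible with $\xi$.\par
{\rm(2)}\enspace There are independent $3$-dimensional subspaces $V_1,\dots,V_m$ of $V$, pairwise orthogonal for every $g\in\cK$, and nonzero $\xi_s\in\bw^3V_s$, such that $\xi=\xi_1+\cdots+\xi_m$.
\end{proposition}

\begin{proof}
Assume (2). Choose a basis of $V$ containing a basis of each $V_s$, and consider a term $g_{ab}\,\xi^a\wedge\xi^b$. If $e_a$ lies in no $V_s$, then $\xi^a=0$; similarly for $e_b$. If both lie in the same $V_s$, then $\xi^a\wedge\xi^b\in\bw^4V_s=0$. In the remaining case, $g_{ab}=0$. Thus (1) holds.

Conversely, assume (1). We may assume $\xi\neq0$. Let $U$ be the span of the vectors $\xi(\lambda,\mu)$. Every covector that vanishes on $U$ contracts $\xi$ to 0; so $\xi\in\bw^3U$. By (3.1.1), compatibility depends only on the restriction of $g$ to $U$. So we may replace $V$ by $U$.

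By hypothesis, $\cK$ defines a linear system of quadrics with no base point. By Bertini's theorem, its general member is smooth. So $\cK$ contains a nondegenerate form $g_0$. Use $g_0$ to identify $V$ with $V^*$, and set $[a,b]:=\xi(a,b)$ for $a,b\in V$. Then $g_0([a,b],c)$ is alternating in $a,b,c$. Moreover, (3.1.1) becomes
$$g([a,b],[c,v])-g([a,c],[b,v])+g([a,v],[b,c])=0\eqno(3.2.1)$$
for all $a,b,c,v\in V$ and $g\in\cK$. For $g=g_0$, this equation reads
$$g_0\bigl([[a,b],c]+[[c,a],b]+[[b,c],a],\ v\bigr)=0.$$
Thus $V$ is a Lie algebra, and $g_0$ is invariant. We have $[V,V]=V$ since $V=U$. The center is $g_0$-orthogonal to $[V,V]$, so it is 0.

The key observation is that there are no $a,b,c,v\in V$ with $v\neq0$ such that
$$[a,b]=v,\qquad[c,v]=v,\qquad[a,v]=[b,v]=0.\eqno(3.2.2)$$
Indeed, otherwise (3.2.1) would give $g(v,v)=0$ for every $g\in\cK$.

Let us show that $V$ is semisimple. Suppose it has a nonzero abelian ideal $I$. Let $\mathfrak s$ be a Levi subalgebra, and let $I'$ be the centralizer of $I$; it is an ideal. If $\mathfrak s\subseteq I'$, then $V/I'$ is both solvable and perfect, hence 0; but then $I$ is central, a contradiction. So the $\mathfrak s$-module $I$ has a nontrivial irreducible submodule. Let $v$ be a highest weight vector of it. There is a simple root of $\mathfrak s$ whose $\mathfrak{sl}_2$-triple $(e,h,f)$ satisfies $[h,v]=lv$ with $l>0$. Set
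$$a:=e,\qquad b:=[f,v]/l,\qquad c:=h/l.$$
Then $[a,v]=0$, and so $[a,b]=[h,v]/l=v$. Also $[c,v]=v$. Finally, $[b,v]=0$ since $b$ and $v$ lie in $I$. Thus (3.2.2) holds, a contradiction.

Next, suppose some simple factor of $V$ has rank at least 2. Then its highest root $\theta$ is not simple; so $\theta=\alpha+\beta$ for positive roots $\alpha$ and $\beta$. Let $a$ and $b$ be root vectors for $\alpha$ and $\beta$. Then $v:=[a,b]$ is a root vector for $\theta$, and $[a,v]=[b,v]=0$. Choose $c$ in the Cartan subalgebra with $\theta(c)=1$. Again (3.2.2) holds, a contradiction.

Therefore $V=V_1\oplus\cdots\oplus V_m$, where each $V_s$ is an ideal isomorphic to $\mathfrak{sl}_2$. Given $s\neq t$, take $a,b\in V_s$ and $c,v\in V_t$ in (3.2.1). We get $g([a,b],[c,v])=0$. Hence $V_s$ and $V_t$ are orthogonal for every $g\in\cK$. In particular, they are so for $g_0$. The form $g_0([a,b],c)$ is the sum of its restrictions to the $V_s$, and each restriction is nonzero. Hence $\xi=\sum\xi_s$ with $0\neq\xi_s\in\bw^3V_s$. Thus (2) holds.
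\end{proof}

\section{Hypersurfaces}

\begin{theorem}
Let $X\subset\IP^{n+1}$ be a smooth hypersurface of dimension $n\ge3$, with equation $F=0$ of degree $d\ge3$. Let $\pi$ be a nonzero bivector field on $X$. Then $\pi$ is a Poisson structure if and only if $d=3$ and there are linear coordinates, grouped into triples $\mathbf x_s=(x_{s1},x_{s2},x_{s3})$ for $1\le s\le m$ and a possibly empty remainder $\mathbf y$, such that the following two conditions hold:
\par\smallskip
{\rm(1)}\enspace There are cubic forms $f_s$ with $F=f_1(\mathbf x_1,\mathbf y)+\cdots+f_m(\mathbf x_m,\mathbf y)$.\par
{\rm(2)}\enspace The field $\pi$ is induced by the bracket with
$$\{x_{s1},x_{s2}\}=\frac{\partial F}{\partial x_{s3}},\qquad\{x_{s2},x_{s3}\}=\frac{\partial F}{\partial x_{s1}},\qquad\{x_{s3},x_{s1}\}=\frac{\partial F}{\partial x_{s2}},$$
under which all other pairs of coordinates commute.
\par\smallskip\noindent
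Moreover, the generic rank of $\pi$ is then $2m$.
\end{theorem}

\begin{proof}
Use the notation of Subsection 2.1. By Proposition 2.3, we have $d=3$ and $\pi=\pi_\xi$ for a unique nonzero $\xi\in\bw^3V$.

For $z\in V$, let $g_z$ be the Hessian form $(F_{ab}(z))$. As $F$ is a cubic, $g_z$ is linear in $z$; so the $g_z$ form a vector space $\cK$. Furthermore,
$$\textstyle g_z(v,v)=2\sum_az_aF_a(v).$$
So, if $g_z(v,v)=0$ for all $z$, then every $F_a$ vanishes at $v$; whence, $v=0$ as $X$ is smooth. Thus Proposition 3.2 applies to $\cK$.

By Proposition 2.4, $\pi$ is Poisson if and only if every $g_z$ is compatible with $\xi$, so if and only if $\xi=\sum\xi_s$ as in Proposition 3.2. Given such a decomposition, choose a basis $e_{s1},e_{s2},e_{s3}$ of $V_s$ whose wedge product is $\xi_s$, and extend these vectors to a basis of $V$. The equation $\xi=\sum e_{s1}\wedge e_{s2}\wedge e_{s3}$ is just (2). The orthogonality of the $V_s$ means that $\partial^2F/\partial x_{si}\partial x_{tj}=0$ for $s\neq t$. In other words, no monomial of $F$ involves two different triples; this is just (1). Conversely, (1) and (2) provide such a decomposition. The first assertion follows.

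Let us compute the rank of $\pi$ at the image $[z]\in X$ of a point $z\in C$. Set $\Pi:=\delta\xi$. The image of $\Pi_z\colon V^*\to V$ is $I_z:=\bigoplus_sI_{z,s}$, where $I_{z,s}$ is the kernel of $d_zF|V_s$ if this linear form is nonzero, and $I_{z,s}:=0$ otherwise. The rank of $\pi$ at $[z]$ is the rank of the restriction of $\Pi_z$ to the hyperplane $z^\perp\subset V^*$. Restricting a skew form to a hyperplane lowers its rank by 2 if the hyperplane contains the kernel, and preserves its rank otherwise. Hence
$$\operatorname{rank}\pi_{[z]}=\begin{cases}\dim I_z-2&\text{if }z\in I_z,\\ \dim I_z&\text{if }z\notin I_z.\end{cases}\eqno(4.1.1)$$

Take $z$ general in $C$. Each $F_a$ is a nonzero quadric, so does not vanish on $X$. Hence $\dim I_z=2m$. Suppose $z\in I_z$. Then $\mathbf y$ vanishes at $z$; so $\mathbf y$ is empty, and $m\ge2$ as $N\ge5$. Also, $f_1(z)=0$ by Euler's formula. But $f_1$ is a nonzero cubic in three variables, so is not a multiple of $F$, a contradiction. Thus the generic rank is $2m$.
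\end{proof}

\begin{corollary}
Let $X$ be a general cubic hypersurface of dimension $n\ge3$. Then $\pi_\xi$ is Poisson if and only if $\xi$ is decomposable. Thus the nonzero Poisson structures on $X$ have generic rank $2$, and up to scalars, they are parametrized by the Grassmannian of planes in $\IP^{n+1}$.
\end{corollary}

\begin{proof}
For $m=1$, Condition (1) of Theorem 4.1 is vacuous. So we need only rule out $m\ge2$, and we may assume $N\ge6$. The independent pairs $(V_1,V_2)$ form a variety of dimension $6N-18$. Given a pair, (1) requires the absence of every monomial involving both $\mathbf x_1$ and $\mathbf x_2$. There are $36+9(N-6)=9N-18$ such monomials. Since $9N-18>6N-18$, a general $F$ admits no such pair.
\end{proof}

\begin{corollary}
Let $X$ be a smooth hypersurface of dimension $n\ge3$ and degree at least $3$, and $\pi$ a Poisson structure on it. Let $0\le2k<n$, and let $D_{2k}$ be the locus where $\pi$ has rank at most $2k$. Then $\dim D_{2k}\ge2k+1$.
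\end{corollary}

\begin{proof}
We may assume $D_{2k}\neq X$. Then Theorem 4.1 applies, and $k<m$. Let $W\subset V$ be the cone defined by the equations
$$\mathbf y=0,\qquad\mathbf x_s=0\ \text{ for }s>k+1,\qquad f_s(\mathbf x_s,0)=0\ \text{ for }s\le k+1.$$
Then $F$ vanishes on $W$, and $\dim W\ge2k+2$. So it suffices to prove $[z]\in D_{2k}$ for each nonzero $z\in W$.

We have $I_{z,s}=0$ for $s>k+1$. If $I_{z,s}=0$ for some $s\le k+1$ too, then $\dim I_z\le2k$. If not, then $\dim I_z=2k+2$, and $z\in I_z$ by Euler's formula. In both cases, $[z]\in D_{2k}$ by (4.1.1).
\end{proof}

The bracket in the next lemma is not new. It is a semiclassical form of quantum Euclidean space; see \cite{O}. We give the short verification for completeness.

\begin{lemma}
A smooth quadric $Q$ of dimension $2r\ge2$ carries a log symplectic Poisson structure.
\end{lemma}

\begin{proof}
Take coordinates $x_0,\dots,x_r,y_0,\dots,y_r$. Set $q_j:=\sum_{i\le j}x_iy_i$ and $q_{-1}:=0$. We may assume $Q$ is given by $q_r=0$. Since $y_j=(q_j-q_{j-1})/x_j$, the $x_i$ and $q_0,\dots,q_r$ freely generate the field of rational functions. Define a bracket on this field by
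$$\{x_i,x_j\}=\{q_i,q_j\}=0,\qquad\{x_i,q_j\}=\begin{cases}x_iq_j&\text{if }j<i,\\0&\text{if }j\ge i.\end{cases}$$
It is constant in logarithmic coordinates, so satisfies the Jacobi identity. For $j<i$, the Leibniz rule gives
$$\{x_i,y_j\}=x_iy_j,\qquad\{x_j,y_i\}=0,\qquad\{y_i,y_j\}=-y_iy_j;$$
it also gives $\{x_i,y_i\}=-q_{i-1}$ for all $i$. So the bracket is polynomial and quadratic. As $q_r$ is central, the bracket induces a Poisson structure $\pi$ on $Q$.

For $1\le i\le r$, set $u_i:=x_i/x_{i-1}$ and $v_i:=q_{i-1}/x_0^2$. These $2r$ functions generate the function field of $Q$. We have $\{u_i,v_i\}=u_iv_i$, and all other pairs commute. So $\pi$ is generically symplectic. Up to a constant, the inverse of $\pi^r$ is the wedge product of the forms $du_i/u_i$ and $dv_i/v_i$. Such a product has at most a simple pole along any prime divisor. Hence the divisor $\pi^r=0$ is reduced.
\end{proof}

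\begin{theorem}
Let $X\subset\IP^{n+1}$ be a smooth hypersurface of dimension $n\ge3$ and of any degree $d$. Then the following conditions are equivalent:
\par\smallskip
{\rm(1)}\enspace There is a generically symplectic Poisson structure on $X$.\par
{\rm(2)}\enspace There is a log symplectic Poisson structure on $X$.\par
{\rm(3)}\enspace Either $n$ is even and $d\le2$, or $X$ is a cubic fourfold given, in suitable coordinates, by $f(x_1,x_2,x_3)+g(x_4,x_5,x_6)=0$.
\par\smallskip\noindent
Furthermore, every generically symplectic Poisson structure on a smooth cubic fourfold is log symplectic. Its zero set is the union of two disjoint smooth plane cubics, and its degeneracy divisor is their join.
\end{theorem}

\begin{proof}
By definition, (2) implies (1). Assume (1). Then $n$ is even. Suppose $d\ge3$. Then Theorem 4.1 gives $d=3$ and $2m=n$ and $3m\le n+2$. Hence $n=4$ and $m=2$, and $\mathbf y$ is empty. Thus (3) holds.

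Assume (3), and say $n=2r$. If $d=1$, then in torus coordinates $u_i,v_i$ on $X=\IP^{2r}$, the field $\sum u_iv_i\,\partial_{u_i}\wedge\partial_{v_i}$ is log symplectic. If $d=2$, then Lemma 4.4 gives (2). If $d=3$, then Theorem 4.1 provides a Poisson structure of generic rank 4. So it remains to prove the last assertions.

Let $\pi$ be a generically symplectic Poisson structure on a smooth cubic fourfold $X$. Choose coordinates as in Theorem 4.1, so that $F=f(\mathbf x_1)+g(\mathbf x_2)$. As $X$ is smooth, $f$ and $g$ define smooth cubic curves $\Gamma_1$ and $\Gamma_2$ in the disjoint planes $\mathbf x_2=0$ and $\mathbf x_1=0$. Let $D$ be the divisor $f=0$ on $X$. Its support is the locus $f=g=0$, which is the join of $\Gamma_1$ and $\Gamma_2$, so is irreducible. Off the two curves, $df$ and $dg$ are independent along $D$; so $D$ is reduced.

Apply (4.1.1). If $[z]\in\Gamma_1\cup\Gamma_2$, then $\dim I_z=2$ and $z\in I_z$; so the rank is 0. At every other point of $X$, both $\mathbf x_1$ and $\mathbf x_2$ are nonzero, and so $\dim I_z=4$. There, $z\in I_z$ if and only if $f(z)=g(z)=0$. So the rank is 2 on $D-(\Gamma_1\cup\Gamma_2)$, and is 4 off $D$.

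Thus the divisor $\pi^2=0$ is a positive multiple of $D$. Both divisors belong to $|\cO_X(3)|$. Hence they are equal, and $\pi$ is log symplectic.
\end{proof}

\begin{remark}
Let $X$ be the Fermat cubic $\sum x_a^3=0$. Its Hessian forms are all the diagonal forms. So two subspaces are orthogonal for all of them if and only if they involve disjoint sets of coordinates. Hence $X$ has a Poisson structure of generic rank $2m$ for every $m$ with $3m\le n+2$; this is the full range allowed by Theorem 4.1. For $n=4$, the generically symplectic structures form ten 2-parameter families, one for each partition of the six coordinates into two triples.
\end{remark}

\begin{remark}
The cubic fourfolds of Theorem 4.5 differ sharply from the homogeneous examples. Their automorphism groups are finite by \cite{MM}, and they have $h^{3,1}=1$.

Their Poisson structures can be understood through the inductive structure of Shioda and Katsura \cite{SK}. In the notation above, $X-D$ is the quotient of the product of the affine cubic surfaces $f=1$ and $g=-1$ by the diagonal action of the cube roots of unity. This action is free, and it preserves the Jacobian bracket on each surface. The structure on $X-D$ is the one induced by the product.
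\end{remark}

\end{document}
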